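\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.4em}{}[.]
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Sharp bounds for Bollob\'as set tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Bollob\'as $(k,t)$-tuple consists of $k$ indexed families of sets in which $A_{1,i_1}\cap\dots\cap A_{k,i_k}$ is nonempty exactly when the indices take at least $t$ values. O'Neill and Verstra\"ete extended the set pairs inequality to these tuples. They asked whether their inequality is tight for $t\ge3$, and for the growth rate of the largest size $\beta_{k,t}(n)$ of a tuple on $n$ points. We show that the inequality is never tight for $t\ge 3$, and find the optimal constant for each $k=t$. We show that $\frac1n\log_2\beta_{k,2}(n)$ tends to the binary entropy of $1/k$. For $t=3$ and large $k$ we determine the growth rate within a factor $1.081$, and for general $t$ we improve both known bounds by factors that are unbounded in $t$.
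\end{abstract}

\section{Introduction}

Many problems in extremal set theory ask how large a system of sets can be when its pattern of intersections is prescribed. The model for the results of this paper is the following inequality~\cite{Bol}.

\begin{thm}[Bollob\'as]\label{thm:bol}
Suppose that $A_1,\dots,A_m$ and $B_1,\dots,B_m$ are finite sets, and that $A_i\cap B_j=\emptyset$ exactly when $i=j$. Then $\sum_{i=1}^m\binom{|A_i|+|B_i|}{|A_i|}^{-1}\le1$.
\end{thm}

Taking each $B_i$ to be the complement of $A_i$ gives the LYM inequality for antichains, and with it Sperner's theorem.

\subsection{Main Theorem}
Among the many extensions of Theorem~\ref{thm:bol} (see~\cite{HF,Tuza,Yue}), we study the one due to O'Neill and Verstra\"ete~\cite{OV}. Let $k\ge t\ge2$. A \emph{Bollob\'as $(k,t)$-tuple of size $m$} is a system of finite sets $A_{j,i}$, for $j\in[k]$ and $i\in[m]$, such that
\[A_{1,i_1}\cap\dots\cap A_{k,i_k}\ne\emptyset\iff|\{i_1,\dots,i_k\}|\ge t.\]
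Given a surjection $\phi:[k]\to[t]$, put $B_{j,i}=\bigcap_{h\in\phi^{-1}(j)}A_{h,i}$. For a sequence $\sigma$ of $t-1$ distinct elements of $[m]$, put $\sigma(t)=\sigma(1)$ and
\[A_{j,\sigma}=B_{j,\sigma(j)}\setminus\bigcup_{h<j}B_{h,\sigma(h)}\qquad(j\in[t]).\]
Write $M(a_1,\dots,a_t)=(a_1+\dots+a_t)!/(a_1!\cdots a_t!)$. The main theorem of~\cite{OV} states that, for $m\ge t$,
\begin{equation}\label{eq:OV}
S:=\sum_\sigma M(|A_{1,\sigma}|,\dots,|A_{t,\sigma}|)^{-1}\le1.
\end{equation}
This is tight for $t=2$, and its tightness for $t\ge3$ was left open.

For $j<t$, let $d_j$ count the permutations of $[t]$ whose smallest fixed point is $j$. Let $d_t$ count the derangements of $[t]$ that send $t$ to $1$, and set $c_t=t!/M(d_1,\dots,d_t)$. Then $c_3=1/2$, $c_4=1/1401400$, and in general $c_t\le t!\,2^{-(t-2)(t-2)!}$.

\begin{thm}\label{thm:main}
Let $k\ge t\ge3$ and $m\ge t$. For every Bollob\'as $(k,t)$-tuple of size $m$ and every surjection $\phi:[k]\to[t]$,
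\[S\le c_t\Bigl(\frac2{m-t+2}\Bigr)^{1/4}\le c_t.\]
For each $t\ge3$ there is a Bollob\'as $(t,t)$-tuple with $S=c_t$.
\end{thm}

Let $\beta_{k,t}(n)$ be the largest size of a Bollob\'as $(k,t)$-tuple of subsets of $[n]$, and let $H$ be the binary entropy function. For $k\ge3$ and large $n$, the bounds of~\cite{OV} are $1/k\le\frac1n\log\beta_{k,2}(n)\le H(1/k)$ and
\begin{equation}\label{eq:old}
\frac{\log e}{\binom k{t-1}(t+1)t^{t-1}}\le\frac{\log\beta_{k,t}(n)}n\le\frac2{\binom k{t-1}(t-1)^{t-3}}\qquad(k\ge t\ge3).
\end{equation}
That paper asks for the asymptotic value for any $k\ge3$ and $t\ge2$. We find it for $t=2$ and every $k$, and narrow the range for $t\ge3$. Let $\gamma=\max_{0\le p\le1}(1-p)H(p)$. The choice $p=0.3$ shows that $\gamma>0.6169$.

\begin{thm}\label{thm:beta}
\leavevmode
\begin{itemize}
\item[\rm(i)] For fixed $k\ge3$, we have $\log\beta_{k,2}(n)=H(1/k)\,n+O(\sqrt n)$.
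\item[\rm(ii)] There is an absolute constant $c>0$ such that, for fixed $k\ge t\ge3$ and $n\to\infty$,
\[\frac{c\log t}{\binom k{t-1}t^{t}}\le\frac{\log\beta_{k,t}(n)}n\le\frac{2+o(1)}{\binom k{t-1}t^{t-2}}.\]
\item[\rm(iii)] For $\varepsilon>0$, $k\ge k_0(\varepsilon)$ and $n\ge n_0(k,\varepsilon)$,
\[\gamma-\varepsilon\le\binom k2\frac{\log\beta_{k,3}(n)}n\le\frac23+\varepsilon.\]
\end{itemize}
\end{thm}

Part (ii) gains a factor of at least $t$ on the right of \eqref{eq:old}, and a factor of order $\log t$ on the left. In part (iii), the constants given by \eqref{eq:old} are $0.040\ldots$ and $2$. We do not determine the asymptotic value for any $t\ge3$.

\subsection{Covering hypergraphs}
Let $H_{k,t}(m)$ be the set of sequences in $[m]^k$ with at least $t$ distinct entries, regarded as a $k$-partite $k$-graph. A \emph{box} is a product $Y_1\times\dots\times Y_k$ of subsets of $[m]$. Let $f_{k,t}(m)$ be the least number of boxes whose union is $H_{k,t}(m)$. As observed in~\cite{OV}, the sets $A_{j,i}\subseteq[n]$ form a Bollob\'as $(k,t)$-tuple exactly when the $n$ boxes $\prod_j\{i:r\in A_{j,i}\}$, $r\in[n]$, have union $H_{k,t}(m)$. Thus $f_{k,t}(m)\le n$ if and only if $\beta_{k,t}(n)\ge m$, and Theorem~\ref{thm:beta} follows from the next result.

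\begin{thm}\label{thm:cover}
\leavevmode
\begin{itemize}
\item[\rm(i)] For fixed $k\ge3$, we have $f_{k,2}(m)=\log m/H(1/k)+O(\sqrt{\log m})$.
\item[\rm(ii)] There is an absolute constant $C$ such that, for $k\ge t\ge3$ and $m\ge m_0(k,t)$,
\[\frac{t^{t-2}}2\binom k{t-1}\frac{(m)_{t-1}}{m^{t-1}}\log(m-t+2)\le f_{k,t}(m)\le C\,\frac{t^t}{\log t}\binom k{t-1}\log m.\]
The lower bound holds for every $m\ge t$.
\item[\rm(iii)] For $\varepsilon>0$, $k\ge k_0(\varepsilon)$ and $m\ge m_0(k,\varepsilon)$, we have $f_{k,3}(m)\le(1/\gamma+\varepsilon)\binom k2\log m$.
\end{itemize}
\end{thm}

Several ingredients come from earlier work. The construction behind (i) is the one with which Vrana and Christandl~\cite{VC}, extending Coppersmith and Winograd~\cite{CW}, found the conversion rate from $W$ states to GHZ states. Our contribution there is the observation that it solves the covering problem. The lower bound in (ii) follows the approach of Fredman and Koml\'os~\cite{FK} to perfect hashing (see also~\cite{Nilli}), with a biased form of Hansel's argument~\cite{Han,Tuza}. When $k=t$ is a prime power, the upper bound in (ii) follows from the covering arrays of Das and M\'esz\'aros~\cite{DM} (see also~\cite{CLS}). We extend their linear algebraic idea to all $k$ and $t$. The construction for (iii) appears to be new.

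\subsection{Organization and notation}
Section~\ref{sec:main} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:cover} the proof of Theorem~\ref{thm:cover}. Logarithms are to base $2$, and $(m)_j=m(m-1)\cdots(m-j+1)$. We often describe a box by the sets $Z(x)=\{j\in[k]:x\notin Y_j\}$, for $x\in[m]$. The box contains $(i_1,\dots,i_k)$ when $j\notin Z(i_j)$ for all $j$. It therefore lies in $H_{k,t}(m)$ if and only if any $t-1$ of the sets $Z(x)$, with repetition allowed, have a common element.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The sets $B_{j,i}$ form a Bollob\'as $(t,t)$-tuple. Delete every element that lies in no intersection $B_{1,i_1}\cap\dots\cap B_{t,i_t}$. We still have a $(t,t)$-tuple, and $S$ has not decreased, because $M$ is nondecreasing in each variable.

Now $B_{1,i},\dots,B_{t,i}$ are pairwise disjoint for each $i$. Indeed, if $r\in B_{j,i}\cap B_{j',i}$ with $j\ne j'$, take an intersection containing $r$ and replace both $i_j$ and $i_{j'}$ by $i$. This gives a nonempty intersection with a repeated index. Say that $r$ \emph{gives $i$ the color $j$} if $r\in B_{j,i}$. Each element gives each index at most one color, and every assignment of distinct colors to $t$ indices is realized by some element.

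Let $\alpha\ge2$ be the least integer with $\binom\alpha{\lfloor\alpha/2\rfloor}\ge m-t+2$.

\begin{lemma}\label{lem:count}
For $j\le t-2$, each assignment of distinct colors to $j$ indices is realized by at least $(t-j)!\,\alpha/2$ elements.
\end{lemma}

\begin{proof}
Suppose $j=t-2$. Let $X$ be the set of realizing elements, and let $a,b$ be the unused colors. For each of the $m-t+2$ other indices $y$, put $P_y=X\cap B_{a,y}$. If $y\ne z$, some element of $X$ gives $y,z$ the colors $a,b$, and this element lies in $P_y\setminus P_z$. So the $P_y$ form an antichain, and $|X|\ge\alpha$ by Sperner's theorem.

If $j<t-2$, give one further index each of the $t-j$ unused colors in turn. The resulting assignments are realized by disjoint sets, and the lemma follows by downward induction.
\end{proof}

We treat $t=3$ first. Put $a_i=|B_{1,i}|$ and $b_i=|B_{3,i}|$. Both are at least $\alpha$ by Lemma~\ref{lem:count}. Fix $i$. As in the proof of the lemma, the sets $P_j=B_{3,i}\cap B_{2,j}$, $j\ne i$, form an antichain in $B_{3,i}$. For $\sigma=(i,j)$ we have $A_{2,\sigma}\supseteq P_j$ and $A_{3,\sigma}=B_{3,i}\setminus P_j$. Hence the LYM inequality gives
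\[S\le\sum_i\binom{a_i+b_i}{a_i}^{-1}\sum_{j\ne i}\binom{b_i}{|P_j|}^{-1}\le m\binom{2\alpha}\alpha^{-1}.\]
Put $u=m-1\ge2$. Then $\binom{2\alpha}\alpha=\sum_l\binom\alpha l^2\ge u^2+2$, and so
\[S\le\frac{u+1}{u^2+2}\le\frac12\Bigl(\frac2u\Bigr)^{1/2}\le\frac12\Bigl(\frac2u\Bigr)^{1/4}.\]
The middle inequality is equivalent to $(u-2)(u^3-2)\ge0$.

Now let $t\ge4$, and fix $\sigma$. Extend $\sigma(1),\dots,\sigma(t-1)$ to distinct indices $x_1,\dots,x_t$. For each permutation $\pi$ of $[t]$, choose $r_\pi\in\bigcap_jB_{j,x_{\pi(j)}}$. Then $r_\pi\in B_{j,x_i}$ if and only if $\pi(j)=i$. So the $r_\pi$ are distinct, and $|A_{j,\sigma}|\ge d_j$ for every $j$.

The numbers $d_1=(t-1)!$ and $d_2=(t-2)(t-2)!$ are even. Lemma~\ref{lem:count} gives $|A_{1,\sigma}|\ge d_1\alpha/2$. It also gives $|A_{2,\sigma}|\ge d_2\alpha/2$, on counting the elements that give $\sigma(2)$ the color $2$ and $\sigma(1)$ one of the colors $3,\dots,t$. Concatenation of words shows that $M(\mathbf u+\mathbf v)\ge M(\mathbf u)M(\mathbf v)$. Therefore
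\[M(|A_{1,\sigma}|,\dots,|A_{t,\sigma}|)\ge M(d_1,\dots,d_t)\,\rho^{\alpha-2},\qquad\text{where }\rho=\binom{(d_1+d_2)/2}{d_2/2}.\]
For $t=4$ we have $\rho=10$, and for $t\ge5$ we have $\rho\ge2^{d_2/2}\ge2^t$. In both cases $\rho\ge2^{t-3/4}$.

Put $\mu=(m-t+2)/2$. Since $\binom\alpha{\lfloor\alpha/2\rfloor}\le2^{\alpha-1}$, we have $\mu\le2^{\alpha-2}$, and so $\rho^{\alpha-2}\ge\mu^{t-3/4}$. The number of sequences $\sigma$ is $\prod_{i=2}^t(m-t+i)\le t!\,\mu^{t-1}$. It follows that $S\le c_t\mu^{-1/4}$.

\subsection{Sharpness of Theorem~\ref{thm:main}}
Let $k=m=t$, let $\phi$ be the identity, and let $A_{j,i}$ be the set of permutations $\pi$ of $[t]$ with $\pi(j)=i$. This is a Bollob\'as $(t,t)$-tuple. For $\sigma=(1,\dots,t-1)$ we have $|A_{j,\sigma}|=d_j$ by definition. By symmetry the same holds for all $t!$ choices of $\sigma$, so $S=c_t$.\qed

\section{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}

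\subsection{Bounds on $f_{k,2}(m)$}\label{sec:two}
We prove the equivalent statement, Theorem~\ref{thm:beta}(i). Implied constants in this subsection depend on $k$.

The upper bound is from~\cite{OV}, and we give a short proof. For a $(k,2)$-tuple on $[n]$, put $D_{j,i}=\bigcap_{h\ne j}A_{h,i}$. The sets $D_{1,i},\dots,D_{k,i}$ are pairwise disjoint, so one of them has at most $n/k$ elements. For fixed $j$, the pairs $(A_{j,i},D_{j,i})$ satisfy the hypothesis of Theorem~\ref{thm:bol}. Hence $m\le k\binom n{\lfloor n/k\rfloor}\le k2^{H(1/k)n}$.

For the lower bound we may assume $n=ks$. Let $\mathcal P$ be the set of ordered partitions $(S_1,\dots,S_k)$ of $[n]$ into sets of size $s$. The next lemma is the construction of~\cite{VC}, with an explicit error term.

\begin{lemma}\label{lem:W}
There are $m\ge2^{H(1/k)n-O(\sqrt n)}$ partitions $(S_{1,i},\dots,S_{k,i})\in\mathcal P$, $i\in[m]$, such that $(S_{1,i_1},\dots,S_{k,i_k})\in\mathcal P$ only if $i_1=\dots=i_k$.
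\end{lemma}

Given the lemma, put $A_{j,i}=[n]\setminus S_{j,i}$. Since $k$ sets of size $s$ cover $[n]$ only if they partition it, these sets form a Bollob\'as $(k,2)$-tuple. This proves (i).

\begin{proof}[Proof of Lemma~\ref{lem:W}]
Put $\lambda=(k-1)^{(k-1)s/(k-2)}$, and choose a prime $P$ with $2k^k\lambda\le P\le 8k^k\lambda$. Let $a_1=\dots=a_{k-1}=1$ and $a_k=1-k$. Behrend's construction~\cite{Beh} gives a set $B\subseteq\Z_P$ of size $P2^{-O(\sqrt{\log P})}$ in which $\sum_j a_jb_j=0$ forces $b_1=\dots=b_k$.

Choose $\xi\in\Z_P^n$ uniformly, and write $\xi(U)=\sum_{r\in U}\xi_r$. Then choose $\eta\in\Z_P^k$ uniformly subject to $\sum_j\eta_j=-\xi([n])$. Call $\omega=(S_1,\dots,S_k)\in\mathcal P$ \emph{selected} if $\eta_j+\xi(S_j)\in a_jB$ for every $j$. These $k$ values sum to zero, so in that case they equal $a_jb$ for a single $b\in B$. Conditionally on any $\xi$, the partition $\omega$ is selected with probability $|B|P^{1-k}$.

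Suppose that $\omega'=(S'_1,\dots,S'_k)\ne\omega$ shares a part with $\omega$, meaning that $S_j=S_j'$ for some $j$. If both are selected, they have the same $b$, so $\xi(S_j)=\xi(S'_j)$ for all $j$. Form a graph on $[k]$ by joining distinct $j,j'$ when $S_j\cap S'_{j'}\ne\emptyset$. Let its components have sizes $k_1,\dots,k_l$, so that $l<k$ and every $k_i\le k-1$. Apart from zero columns and repeated edges, the coefficient matrix of our equations is an oriented incidence matrix of this graph, and has rank $k-l$. Thus, given that $\omega$ is selected, $\omega'$ is selected with probability at most $P^{l-k}$.

Since $x^{x/(x-1)}$ is increasing for $x>1$, the number of $\omega'$ with prescribed components is at most $\prod_ik_i^{k_is}\le\prod_i\lambda^{k_i-1}=\lambda^{k-l}$. So, given that $\omega$ is selected, it shares a part with another selected partition with probability at most $k^k\lambda/P\le1/2$. For some $\xi$ and $\eta$, therefore, at least
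\[\tfrac12|\mathcal P|\,|B|\,P^{1-k}=\bigl(k^k/(k-1)^{k-1}\bigr)^s\,2^{-O(\sqrt n)}=2^{H(1/k)n-O(\sqrt n)}\]
selected partitions share no part with any other selected partition. Take these. If $(S_{1,i_1},\dots,S_{k,i_k})\in\mathcal P$, then this partition is selected. It shares a part with the partition indexed by $i_j$, and so equals it, for every $j$.
\end{proof}

\subsection{Upper bound on $f_{k,t}(m)$}
Call a family of maps $\chi:\Omega\to[t]\cup\{*\}$ on a finite set $\Omega$ an \emph{$\varepsilon$-cover} if the following holds. For independent uniform $\omega_1,\dots,\omega_t\in\Omega$, with probability at least $1-\varepsilon$ some $\chi$ in the family has $\chi(\omega_j)=j$ for all $j$.

We use a standard consequence of Brun's sieve (see~\cite[Chapter 2]{HR}). There is an absolute constant $C_0\ge1$ such that, for every $z\ge2$ and every even integer $N$, each interval of length $z^{C_0}$ contains an integer $g$ for which $g(N-g)$ has no prime factor at most $z$. Put $\delta=1/(10C_0)$.

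\begin{lemma}\label{lem:inner}
For all large $t$ there is a $t^{-\delta/2}$-cover with at most $e^2t^t$ maps.
\end{lemma}

\begin{proof}
Let $q$ be a power of $2$ with $t^\delta\le q<2t^\delta$. Let $t'\in\{t,t+1\}$ be even, and put $\bar g=t'/q$. Write $t'/2$ as a sum of $q/2$ integers, each equal to $\lfloor\bar g\rfloor$ or $\lceil\bar g\rceil$. For each such summand $G$, apply the sieve with $N=2G$, $z=q^3$ and the interval $[G,G+z^{C_0}]$. This gives
\[t'=\sum_{i\in\F_q}g_i,\qquad g_i=\bar g+\Delta_i,\qquad|\Delta_i|\le q^{3C_0}+1,\qquad\sum_i\Delta_i=0,\]
where no $g_i$ has a prime factor at most $q^3$.

There are $t'$ pairs $(i,v)$ with $i\in\F_q$ and $v\in\Z_{g_i}$. Identify $t$ of them with $[t]$, and the remaining one, if any, with $*$. Let $u_i$ be the number of elements of $[t]$ with first entry $i$, and put $\Omega=\F_q^t\times\prod_i\Z_{g_i}^{u_i}$. Write its elements as $\omega=(\omega^\circ,(\omega^i)_{i\in\F_q})$. For each $w\in\Omega$ define
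\[\chi_w(\omega)=(i,\,w^i\cdot\omega^i),\qquad\text{where }i=w^\circ\cdot\omega^\circ.\]
The number of maps is
\[\prod_i(qg_i)^{u_i}\le(t')^t\exp\Bigl(\frac1{\bar g}\sum_iu_i\Delta_i\Bigr)\le e^2t^t,\]
because $\sum_i u_i\Delta_i\le\sum_i\Delta_i^2+\max_i|\Delta_i|=O(t^{0.7})$, while $\bar g\ge t^{0.9}/2$.

The equations $\chi_w(\omega_j)=j$, $j\in[t]$, are satisfied by any solution $w$ of one square linear system over $\F_q$ and one square linear system over each $\Z_{g_i}$. The matrices of these systems are uniformly random. Such a matrix over a field of order $p$ is singular with probability at most $1/(p-1)$. So all the matrices are invertible except with probability at most
\[\frac1{q-1}+\sum_i\sum_{p\mid g_i}\frac1{p-1}\le\frac1{q-1}+\frac{\log t}{q^2}\le t^{-\delta/2},\]
where $p$ runs over primes.
\end{proof}

Now take an $\varepsilon$-cover with $L$ maps, and put $D=\lceil2t\log m/((k-t+1)\log(1/\varepsilon))\rceil$. For each $t$-set $T\subseteq[k]$, identified with $[t]$, choose $D$ independent uniformly random maps $\psi:[m]\to\Omega$. For each $\psi$ and each $\chi$ in the cover, take the box with $Y_j=(\chi\circ\psi)^{-1}(j)$ for $j\in T$ and $Y_j=[m]$ otherwise. This box lies in $H_{k,t}(m)$.

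Consider a sequence with exactly $u\ge t$ distinct entries, and mark one position carrying each value. Counting only sets with at most one unmarked position, the number of $T$ on which the entries are distinct is at least
\[\binom ut+(k-u)\binom{u-1}{t-1}=\binom{u-1}{t-1}\Bigl(k-u+\frac ut\Bigr)\ge\frac{(k-t+1)u}t.\]
The last step is an equality for $u=t$, and follows from $\binom{u-1}{t-1}\ge u-1$ for $u>t$. So the sequence is uncovered with probability at most $m^{-2u}$. There are at most $k^km^u$ such sequences. Hence, as $m\to\infty$,
\[f_{k,t}(m)\le\binom ktLD=(2+o(1))\binom k{t-1}\frac{L\log m}{\log(1/\varepsilon)}.\]
For large $t$, Lemma~\ref{lem:inner} gives the upper bound in (ii). For the finitely many other $t$, the identity map of $[t]$ is a $(1-t^{-t})$-cover, and we enlarge $C$ accordingly.\qed

\subsection{Lower bound on $f_{k,t}(m)$}
Suppose that $H_{k,t}(m)$ is the union of $n$ nonempty boxes, described by sets $Z_r(x)$ for $r\in[n]$. We first note that
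\begin{equation}\label{eq:int}
|Z_r(x)|\ge t-1\quad\text{and}\quad|Z_r(x)\cap Z_r(y)|\ge t-2\qquad\text{for all }x,y.
\end{equation}
Indeed, since the box is nonempty, every $j\in[k]$ is omitted by some set $Z_r(z)$. If \eqref{eq:int} failed, adding one such set for each element of $Z_r(x)$, or of $Z_r(x)\cap Z_r(y)$, would give at most $t-1$ sets with no common element.

Let $T\subseteq[k]$ have size $t-1$. Let $q_{r,T}$ be the proportion of $x\in[m]$ with $Z_r(x)=T$. For $j\in T$, let $p_{r,T,j}$ be the proportion with $Z_r(x)\cap T=T\setminus\{j\}$. Put $h(u,v)=(u+v)H(u/(u+v))$, with $h(0,0)=0$. This function is nondecreasing in each variable, and $h(u,v)\le u+v$. For $\mathbf p=(p_j)_{j\in T}$, define
\[\Phi(\mathbf p)=\binom{t-1}2^{-1}\sum_{\{a,b\}\subseteq T}h(p_a,p_b)\prod_{j\in T\setminus\{a,b\}}p_j,\qquad\text{and put}\quad W_r=\sum_Tq_{r,T}\,\Phi(\mathbf p_{r,T}).\]
The lower bound in (ii) follows from the next two lemmas.

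\begin{lemma}
We have $\binom k{t-1}\frac{(m)_{t-1}}{m^{t-1}}\log(m-t+2)\le\sum_{r=1}^nW_r$.
\end{lemma}

\begin{proof}
Fix $T$ and distinct $a,b\in T$. Choose $t-2$ distinct indices, namely $x$ and $y_j$ for $j\in T\setminus\{a,b\}$. Let $X$ be the set of $r$ such that $Z_r(x)=T$ and $Z_r(y_j)\cap T=T\setminus\{j\}$ for all these $j$. For $y\in[m]$, put
\[P_y=\{r\in X:Z_r(y)\cap T=T\setminus\{a\}\},\qquad Q_y=\{r\in X:Z_r(y)\cap T=T\setminus\{b\}\}.\]
These two sets are disjoint, and both are empty when $y$ is a chosen index.

Let $y\ne z$ be two of the other $m'=m-t+2$ indices. Consider the sequence with $x$ outside $T$, with $y_j$ in position $j$, and with $y,z$ in positions $a,b$. It has $t$ distinct entries, so it lies in some box $r$. By \eqref{eq:int}, $r\in P_y\cap Q_z$.

Form a random set $U\subseteq X$ by including each $r$ independently with probability $p_{r,T,a}/(p_{r,T,a}+p_{r,T,b})$, read as $0$ if the denominator vanishes. The $m'$ events $E_y=\{P_y\subseteq U,\ Q_y\cap U=\emptyset\}$ are pairwise disjoint. By the AM--GM inequality,
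\[m'\log m'\le-\sum_y\log\Pr(E_y)=m\sum_{r\in X}h(p_{r,T,a},p_{r,T,b}).\]
Sum this over the $(m)_{t-2}$ choices of indices. A given $r$ lies in $X$ for $m^{t-2}q_{r,T}\prod_{j\ne a,b}p_{r,T,j}$ of them. Now divide by $m^{t-1}$, average over $\{a,b\}$, and sum over $T$.
\end{proof}

\begin{lemma}
For every $r$, we have $W_r\le2t^{2-t}$.
\end{lemma}

\begin{proof}
We drop the subscript $r$. Let $e_l$ be the $l$th elementary symmetric polynomial. From $h(u,v)\le u+v$ and Maclaurin's inequality,
\begin{equation}\label{eq:Phi}
\Phi(\mathbf p)\le\frac2{t-1}\,e_{t-2}(\mathbf p)\le2\Bigl(\frac{\sum_jp_j}{t-1}\Bigr)^{t-2}.
\end{equation}
By \eqref{eq:int}, any two of the $(t-1)$-sets $T$ with $q_T>0$ share $t-2$ elements. So either they all lie in one $t$-set, or they all contain one $(t-2)$-set.

In the first case there are at most $t$ such sets. Since $\sum_jp_{T,j}\le1-q_T$, inequality \eqref{eq:Phi} gives $W\le2(t-1)^{2-t}\sum_Tg(q_T)$, where $g(q)=q(1-q)^{t-2}$. The function $g$ is increasing and concave on $[0,1/(t-1)]$, and decreasing on the rest of $[0,1]$. Replace each $q_T$ by $\min\{q_T,1/(t-1)\}$, pad with zeros to $t$ terms, and apply Jensen's inequality. As $\sum_T q_T\le1$, we get $\sum_Tg(q_T)\le tg(1/t)=(1-1/t)^{t-2}$, as required.

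In the second case, let $J$ be the common $(t-2)$-set. For $j\in J$, let $\pi_j$ be the proportion of $x$ with $Z(x)\cap J=J\setminus\{j\}$, and put $q=1-\sum_j\pi_j$. For $T=J\cup\{b\}$ we have $p_{T,j}\le\pi_j$ for $j\in J$, and $p_{T,b}\le q$. Also $\sum_Tq_T\le q$. Hence $W\le q\,\Phi(\boldsymbol\pi,q)$.

If $t=3$, the standard bound $H(q)\le2\sqrt{q(1-q)}$ gives $W\le qH(q)\le3\sqrt3/8<2/3$. If $t\ge4$, then \eqref{eq:Phi} gives
\[W\le\frac2{t-1}\Bigl(q\prod_j\pi_j+q^2e_{t-3}(\boldsymbol\pi)\Bigr).\]
Here $q\prod_j\pi_j\le(t-1)^{1-t}$. By Maclaurin's inequality, and then maximizing at $q=2/(t-1)$,
\[q^2e_{t-3}(\boldsymbol\pi)\le(t-2)q^2\Bigl(\frac{1-q}{t-2}\Bigr)^{t-3}\le\frac{4(t-2)}{(t-1)^{t-1}}\Bigl(\frac{t-3}{t-2}\Bigr)^{t-3}\le\frac{2(t-2)}{(t-1)^{t-1}}.\]
So $W\le2(2t-3)(t-1)^{-t}$, and it remains to check that $(2t-3)(t/(t-1))^{t-2}\le(t-1)^2$. For $t=4$ this reads $80/9\le9$, and for $t=5$ it reads $875/64\le16$. For $t\ge6$ it follows from $e(2t-3)\le(t-1)^2$.
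\end{proof}

\subsection{Upper bound on $f_{k,3}(m)$}
The expensive sequences are those that are constant outside a few positions. We cover them by boxes in which each $Z(x)$ is either an edge of a fixed star or the set of all its leaves. The following lemma prescribes these sets.

Fix integers $1\le w<s$ and a real $0<\delta<1/3$, and put $p=w/s$. Let $\Sigma$ contain one set from each translation class of $w$-subsets of $\Z_s$, so that $\log|\Sigma|=sH(p)-O(\log s)$. We take $s$ large enough that $(1-3\delta)\log|\Sigma|>1$. Let $\Gamma$ be a finite set with $|\Gamma|^\delta\ge2|\Sigma|$, and put $Q=\Sigma\times\Gamma$. For $\xi\in Q$, write $S_\xi\subseteq\Z_s$ for its first entry.

\begin{lemma}\label{lem:star}
There are an integer $K$ and a list of $Ks/(1-p)$ maps $\lambda:Q\to[K]\cup\{*\}$ with the following property. If $b\in[K]$, and $\xi,\eta,\zeta\in Q$ satisfy $\xi\notin\{\eta,\zeta\}$ and $S_\eta\ne S_\zeta$, then some $\lambda$ in the list has
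\[\lambda(\xi)=b,\qquad\lambda(\eta)=*,\qquad\lambda(\zeta)\notin\{b,*\}.\]
\end{lemma}

\begin{proof}
Give $Q$ the structure of a cyclic group. For $\xi\in Q$, let $\mathbf 1_\xi\in\Z_s^Q$ be $0$ at $\xi$ and $1$ elsewhere. The vectors $v\in\Z_s^Q$ with $v(\xi)\notin S_\xi$ split into $K_0=(s-w)s^{|Q|-2}$ classes of the form $\{v+j\mathbf 1_\xi:j\in\Z_s\}$. Number these classes, and let $\ell_\xi(v)\in[K_0]$ be the number of the class of $v$. Put $K=K_0|Q|$, and identify $[K]$ with $[K_0]\times Q$. For $v\in\Z_s^Q$ and $g\in Q$, define
\[\lambda_{v,g}(\xi)=\begin{cases}*&\text{if }v(\xi)\in S_\xi,\\(\ell_\xi(v),\,g+\xi)&\text{otherwise.}\end{cases}\]
There are $s^{|Q|}|Q|=Ks/(1-p)$ of these maps.

Given $b=(\ell,g_0)$, put $g=g_0-\xi$ and choose $v$ with $\ell_\xi(v)=\ell$. The $w$-sets $S_\eta-v(\eta)$ and $S_\zeta-v(\zeta)$ lie in different translation classes. So some $j$ belongs to the first and not to the second. Let $\lambda=\lambda_{v',g}$, where $v'=v+j\mathbf 1_\xi$. Then $\lambda(\xi)=b$, $\lambda(\eta)=*$ and $\lambda(\zeta)\ne*$. The second entry of $\lambda(\zeta)$ is $g+\zeta\ne g_0$, so $\lambda(\zeta)\ne b$.
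\end{proof}

Fix a large integer $L$, and let $k$ be large in terms of $K$, $L$ and $\delta$. Put $d=K\lceil k/(2K)\rceil$, so that $k/2\le d\le k/2+K<k$. Let $D$ be the least multiple of $d!$ with
\[D\bigl((1-3\delta)\log|\Sigma|-1\bigr)\ge\log m.\]
Over an alphabet of size $a$, the greedy algorithm gives at least $a^{(1-\theta)D}2^{-D}$ words of length $D$, any two of which differ in more than $\theta D$ places. Apply this to $\Sigma$ with $\theta=3\delta$ and to $\Gamma$ with $\theta=1-\delta$. Each code has at least $m$ words. Pairing them off, we identify $[m]$ with a subset of $Q^D$ such that, for any distinct $x,y,z$,
\begin{equation}\label{eq:good}
\text{more than $\delta D$ places $i\in[D]$ have $x_i\notin\{y_i,z_i\}$ and $S_{y_i}\ne S_{z_i}$.}
\end{equation}

For $a\in[k]$, let $N_a=\{a+1,\dots,a+d\}$ modulo $k$. For each place $i\in[D]$, cut an ordering of $N_a$ into $d/K$ consecutive blocks of size $K$, using each of the $d!$ orderings equally often. Then two given elements of $N_a$ share a block at a fraction $(K-1)/(d-1)$ of the places. For each $a$, each $i$, each corresponding block $B$ (identified with $[K]$) and each map $\lambda$ from Lemma~\ref{lem:star}, take the box with
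\[Z(x)=\begin{cases}B&\text{if }\lambda(x_i)=*,\\\{a,\lambda(x_i)\}&\text{otherwise.}\end{cases}\]
Any two of these sets meet, so the box lies in $H_{k,3}(m)$. There are $kdDs/(1-p)$ such boxes.

Take a sequence in $H_{k,3}(m)$, and let $x$ be a most frequent entry. Call a position \emph{exceptional} if its entry is not $x$.

Suppose first that there are fewer than $L$ exceptional positions. Choose two of them, $a$ and $b$, with different entries $y$ and $z$. Since $d\ge k/2$, we may assume $b\in N_a$. The block of $N_a$ containing $b$ contains another exceptional position for at most $LKD/(d-1)\le\delta D$ places. So at some place $i$ as in \eqref{eq:good}, this block $B$ contains no other exceptional position. Apply Lemma~\ref{lem:star} to $b$ and $x_i,y_i,z_i$. We obtain a box with
\[Z(x)=\{a,b\},\qquad Z(y)=B,\qquad Z(z)=\{a,b'\}\quad\text{for some }b'\ne b.\]
Now $a\notin Z(y)$, $b\notin Z(z)$, and $j\notin Z(x)$ for $j\in B\setminus\{b\}$. The positions outside $B\cup\{a\}$ are unrestricted. So this box contains the sequence.

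For the remaining sequences, add $\lceil82k^2(\ln m)/L\rceil$ independent random boxes. To form one, choose uniformly an ordered triple of distinct positions, and a map $\chi$ from $[m]$ to these three positions. Put $Y_j=\chi^{-1}(j)$ at the three positions and $Y_j=[m]$ elsewhere. This box lies in $H_{k,3}(m)$.

Suppose that a sequence has $u\ge3$ distinct entries and at least $L$ exceptional positions. Then every entry differs from at least $L$ others, so at least $kL(u-2)\ge kLu/3$ ordered triples of positions carry distinct entries. One random box therefore contains the sequence with probability at least $Lu/(81k^2)$. The expected number of such sequences left uncovered is at most $\sum_{u=3}^kk^km^um^{-82u/81}=o(1)$.

We conclude that
\[\limsup_{m\to\infty}\frac{f_{k,3}(m)}{\log m}\le\frac{k(k/2+K)\,s}{(1-p)\bigl((1-3\delta)\log|\Sigma|-1\bigr)}+\frac{82k^2}L.\]
Choose $\delta$ small, $s$ and $L$ large, and $w$ so that $(1-p)H(p)$ is close to $\gamma$. For all large $k$, the right side is then less than $(1/\gamma+\varepsilon)\binom k2$. This proves (iii).\qed

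\section{Concluding remarks}

$\bullet$ O'Neill and Verstra\"ete also asked about tuples whose sets have a given size. For $t=2$ and equal sizes, Section~\ref{sec:two} determines the exponent.

\begin{cor}
Fix $k\ge3$. The largest size of a Bollob\'as $(k,2)$-tuple whose sets have at most $a$ elements is $2^{\frac k{k-1}H(1/k)a+O(\sqrt a)}$.
\end{cor}

\begin{proof}
Put $s=\lfloor a/(k-1)\rfloor$. The construction on $ks$ points has sets of size $(k-1)s$, and gives the lower bound. Conversely, $D_{2,i},\dots,D_{k,i}$ are disjoint subsets of $A_{1,i}$, so one of them has at most $s$ elements. Theorem~\ref{thm:bol} then gives $m\le(k-1)\binom{a+s}s$.
\end{proof}

$\bullet$ The bounds in Theorem~\ref{thm:beta}(ii) still differ by a factor of order $t^2/\log t$. A perfect $t$-hash code with $m$ words and length $N$ yields a cover of $H_{t,t}(m)$ by $t!\,N$ boxes. So our upper bound for $k=t$ implies that such codes have rate at most $2t!/t^{t-1}$, which is twice the bound of Fredman and Koml\'os~\cite{FK}. Improving ours by a factor tending to infinity with $t$ would do the same for theirs. We know of no such improvement; see~\cite{LS} for a recent account of that problem.

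$\bullet$ It remains open to locate $\binom k2\frac1n\log\beta_{k,3}(n)$, for large $k$, between $\gamma$ and $2/3$. It would also be interesting to find the optimal constant in \eqref{eq:OV} for each surjection $\phi$ when $k>t\ge3$. By Theorem~\ref{thm:main}, it is at most $c_t$.

\begin{thebibliography}{99}
\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946), 331--332.
\bibitem{Bol} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.
\bibitem{CLS} C. J. Colbourn, E. Lanus and K. Sarkar, Asymptotic and constructive methods for covering perfect hash families and covering arrays, \emph{Des. Codes Cryptogr.} 86 (2018), 907--937.
\bibitem{CW} D. Coppersmith and S. Winograd, Matrix multiplication via arithmetic progressions, \emph{J. Symbolic Comput.} 9 (1990), 251--280.
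\bibitem{DM} S. Das and T. M\'esz\'aros, A semi-random construction of small covering arrays, arXiv:1703.05252.
\bibitem{FK} M. Fredman and J. Koml\'os, On the size of separating systems and families of perfect hash functions, \emph{SIAM J. Algebraic Discrete Methods} 5 (1984), 61--68.
\bibitem{HR} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{Han} G. Hansel, Nombre minimal de contacts de fermeture n\'ecessaires pour r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables, \emph{C. R. Acad. Sci. Paris} 258 (1964), 6037--6040.
\bibitem{HF} G. Heged\"us and P. Frankl, Variations on the Bollob\'as set-pair theorem, arXiv:2307.14704.
\bibitem{LS} S. Li and M. Shi, The probabilistic bound for perfect hashing is sharp only for binary alphabets, arXiv:2611.08230.
\bibitem{Nilli} A. Nilli, Perfect hashing and probability, \emph{Combin. Probab. Comput.} 3 (1994), 407--409.
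\bibitem{OV} J. O'Neill and J. Verstra\"ete, A generalization of the Bollob\'as set pairs inequality, arXiv:1812.00537.
\bibitem{Tuza} Zs. Tuza, Inequalities for two set systems with prescribed intersections, \emph{Graphs Combin.} 3 (1987), 75--80.
\bibitem{VC} P. Vrana and M. Christandl, Asymptotic entanglement transformation between W and GHZ states, arXiv:1310.3244.
\bibitem{Yue} E. Yue, On Bollob\'as-type theorems of $d$-tuples, arXiv:2411.17192.
\end{thebibliography}

\end{document}
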